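\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newtheorem{pty}{Property}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ul}{\underline}
\newcommand{\col}{\operatorname{colspace}}

\title{Hidden Interference Alignment in Coded Private Information Retrieval with Colluding Servers: Capacity and Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private information retrieval (PIR) from coded storage, each of $M$ files is spread over $N$ servers by an $(N,K)$ maximum distance separable (MDS) code, and a user fetches one file without letting any $T$ servers learn which. The capacity is known when there is no coding or no collusion, and finding it when both are present has been an open problem since 2016. This paper treats the range $K+T>N$, with $K,T<N$. Here Sun and Jafar gave an upper bound on the capacity, and exact values were known only in special cases with two files.

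We prove four results for this range. (a) When $(N-K)(N-T)\le K$, the Sun--Jafar bound is the capacity for every number of files. (b) When $(N-K)(N-T)>K$, no scheme, linear or not, approaches that bound. (c) When $K(T-1)T^{M-2}\ge (K-1)N^{M-1}$, the capacity equals that of replicated storage. (d) Throughout the range, the reciprocal of the capacity is $aM+b+O(1/M)$ for explicit constants $a$ and $b$, and the order of the error term cannot in general be improved. The constructions align interference along a linear relation that the user chooses at random and that no $T$ servers can detect. The converse shows that such alignment is necessary, and that past the threshold in (a) it must spread to the desired file.
\end{abstract}

\section{Introduction}\label{sec:intro}

A user who reads a file from a distributed storage system ordinarily tells the servers which file it is. A private information retrieval (PIR) scheme withholds this information, at the price of downloading more than the file itself. The \emph{rate} of a scheme is the size of the file divided by the size of the download, and the \emph{capacity} is the supremum of the achievable rates.

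Two features of real systems lower the capacity. The first is erasure coding: each of the $M$ files is stored under an $(N,K)$ maximum distance separable (MDS) code, so that a server holds only a fraction $1/K$ of it. The second is collusion: any $T$ servers may pool their queries. Each feature is well understood alone. Writing $C_M$ for the capacity, one has
\begin{equation}\label{eq:tpir}
\frac1{C_M}=1+\frac TN+\cdots+\Big(\frac TN\Big)^{M-1}
\end{equation}
when $K=1$ \cite{SJcollude}, and the same formula with $K$ in place of $T$ when $T=1$ \cite{BU}. A common generalization was conjectured in \cite{FGHK} and disproved in \cite{SJmds}.

The difficulty lies in a conflict between two requirements. To keep the download small, the contributions of the unwanted files must be aligned across servers, while those of the wanted file must be independent. To preserve privacy, no $T$ servers may see any difference between the two. The first requirement also governs the repair of a failed node in a regenerating code. In that setting, Shah, Rashmi, Kumar and Ramchandran \cite{SRKR} used interference alignment in two directions. They built optimal codes by aligning the interference. They also proved that alignment is necessary, and that for some parameters it carries over to the desired component, which rules out scalar linear codes. We apply both halves of this idea to PIR.

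\subsection{Choice of the Parameter Range}
If $K=N$ or $T=N$, nothing improves on downloading every file. We assume throughout that
\begin{equation}\label{eq:range}
M\ge2,\qquad K,T\le N-1,\qquad K+T>N .
\end{equation}
It is convenient to write
\[
p=N-K,\qquad r=N-T,\qquad \rho=r/N .
\]
Thus $p$ counts the parities, and $r$ counts the servers outside a coalition. The condition $K+T>N$ says that $T>p$, or equivalently $r<K$. It is the typical situation for a high-rate code, since it holds as soon as the colluders outnumber the parities. It also implies $K,T\ge2$.

Define
\begin{equation}\label{eq:ab}
a=\frac{N(K+T-N)}{KT},\qquad b=\frac{N(N-K)(N-T)}{KT^2},\qquad \Delta_M=aM+b\,(1-\rho^M).
\end{equation}
The recursive bound of \cite{SJmds} for this range solves to $1/C_M\ge\Delta_M$. We call this the \emph{Sun--Jafar bound}.

\subsection{Results of the Present Paper}
Under \eqref{eq:range}, we establish the following.
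\begin{itemize}
\item If $rp\le K$, then $1/C_M=\Delta_M$ for every $M$ (Theorem~\ref{thm:main}). This covers $K=N-1$ with every $T\geq 2$, $K=N-2$ with $T\ge N/2+1$, and $T=N-1$ with $K\ge N/2$.
\item If $rp>K$, then $1/C_M>\Delta_M$ for every $M$ (Theorem~\ref{thm:strict}). The parameters at which the Sun--Jafar bound is tight are therefore completely determined.
\item If $K(T-1)T^{M-2}\ge(K-1)N^{M-1}$, then \eqref{eq:tpir} holds, so that coding costs nothing in download (Theorem~\ref{thm:free}). With the first result, this gives the capacity for two files, $T=N-1$ and every $K$.
\item For all $N,K,T$ in the range, $1/C_M=aM+b+O(1/M)$ (Theorem~\ref{thm:large}). The error term is $\Theta(1/M)$ when, for instance, $T=N-1$ and $K<N/2$ (Theorem~\ref{thm:second}).
\end{itemize}
The converses hold for arbitrary MDS codes and arbitrary schemes with vanishing error. The constructions work with any given linear MDS code, and have zero error and perfect privacy. We do not treat $K+T\le N$. Outside the two conditions above, we obtain bounds rather than the exact value.

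Section~\ref{sec:prior} reviews earlier work, and Section~\ref{sec:setting} fixes the model. Section~\ref{sec:ia} explains how alignment is used and how it is hidden. Section~\ref{sec:mask} gives the main construction, and Section~\ref{sec:nec} shows that its parameter range cannot be enlarged. Section~\ref{sec:other} gives two constructions for the remaining parameters, and Section~\ref{sec:conc} concludes.

\section{Prior Work}\label{sec:prior}

PIR was introduced in \cite{CGKS}, and PIR from erasure-coded storage was studied in \cite{SRR}. The capacity is found in \cite{SJ} for replicated storage, in \cite{SJcollude} for replicated storage with collusion, and in \cite{BU} for MDS-coded storage without collusion. These three schemes share a pattern of sums, which we reuse.

For $K+T\le N$, the star-product scheme of \cite{FGHK} has rate $1-(K+T-1)/N$, and schemes for finitely many files appear in \cite{ZG}. The capacity conjectured in \cite{FGHK} is proved in \cite{HFLH} for the subclass of linear schemes of full support-rank. Reed--Solomon storage with unresponsive and Byzantine servers in addition to colluding ones is studied in the recent paper \cite{SZ}. The star-product rate is not positive in the range \eqref{eq:range}.

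The closest work is that of Sun and Jafar \cite{SJmds}. They refute the conjecture of \cite{FGHK} at $(M,N,K,T)=(2,4,2,2)$ by using query spaces for the two files that look alike to any two servers, but whose spans have different dimensions. Our constructions build on this idea. They also prove the bound $1/C_M\ge\Delta_M$, and they determine the capacity for $M=2$, $K=N-1$ and for $(M,N,K,T)=(2,4,2,3)$. Their counterexample is extended to further parameters in \cite{STXZ}. We know of no earlier exact value of the capacity in the range \eqref{eq:range} with three or more files.

Interference alignment originates in wireless communication (see \cite{CJ}) and was brought to storage in \cite{WD}. The plan of our converse follows the non-existence proof of \cite{SRKR}, with entropies taking the place of ranks.

\section{Setting and Notation}\label{sec:setting}

The files $W_1,\ldots,W_M$ are independent and uniform, each consisting of $L=K\alpha$ symbols. Each file is encoded separately into $N$ shares of $\alpha$ symbols, any $K$ of which determine it. Any $K$ shares are therefore independent and uniform. Server $n$ stores one share of each file, and $Y_n$ denotes its entire content.

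To retrieve $W_\theta$, the user draws queries $Q=(Q_1,\ldots,Q_N)$ independently of the files. Server $n$ returns an answer $A_n$, which is a function of $(Q_n,Y_n)$ and whose length is determined by $Q_n$. A \emph{coalition} is a set $\cT$ of $T$ servers. The scheme is \emph{private} if, for every coalition, the law of $Q_\cT$ does not depend on $\theta$. Its rate is $L/D$, where $D$ is the expected total length of the answers. The capacity $C_M$ is the supremum of the rates attainable by private schemes with arbitrarily small probability of error, over all $L$ and all storage codes.

\subsection{Notation for the Constructions}
Fix any linear $[N,K]$ MDS code. By grouping symbols, we may regard it as a code over an arbitrarily large extension $\F=\F_q$ of its field, without changing what is stored. Let $\ul g_n\in\F^K$ and $\ul h_n\in\F^p$ be the $n$th columns of a generator matrix and of a parity-check matrix. Any $K$ of the $\ul g_n$ are linearly independent, as are any $p$ of the $\ul h_n$. Put
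\[
G_n=\ul g_n^t\otimes I_\alpha,\qquad H_n=\ul h_n\otimes I_\alpha .
\]
The shares of a file $\ul w\in\F^{K\alpha}$ are $\ul y_n=G_n\ul w$, and they satisfy
\begin{equation}\label{eq:parity}
\sum_{n=1}^N H_n\ul y_n=\ul0 .
\end{equation}
In the constructions, $o(1)$ refers to $q\to\infty$ with all dimensions fixed. An event holds \emph{with high probability} (w.h.p.) if its probability is $1-o(1)$. A random object is \emph{nearly uniform} if its law is within $o(1)$ of uniform in total variation. We use repeatedly the fact that a nonzero polynomial of bounded degree is w.h.p.\ nonzero at a uniform point \cite{Schwartz}.

\subsection{Notation for the Converses}
Relabel the servers and the files by independent uniform permutations, and average every entropy over the relabeling. For $0\le m\le M$, write
\[
\mathsf H_m(\,\cdot\,)=\frac1\alpha\,H(\,\cdot\mid W_{m+1},\ldots,W_M,Q)
\]
for this average, with entropy measured in symbols. A superscript $\mathrm d$ (desired) means that $\theta=1$, where $m\ge1$. A superscript $\mathrm u$ (undesired) means that $\theta=m+1$, where $m<M$. An entropy that involves stored data and at most $T$ answers depends on the queries only through a coalition. By privacy it is the same for every $\theta$, and we then omit the superscript. Set
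\[
D_m=\mathsf H^{\mathrm d}_m(A_{1:N}),\qquad I_m=\mathsf H^{\mathrm u}_m(A_{1:N}),\qquad \beta_m=\mathsf H_m(A_1).
\]
Then $N\beta_m\ge D_m$ and $D/L\ge N\beta_M/K$.

We write the converses for zero error. If the error probability tends to zero, Fano's inequality adds a vanishing term to each of the boundedly many uses of decodability, and the conclusions are unchanged.

The following bounds are known. We include the proof because its steps are needed later.

\begin{thm}[\cite{SJcollude,SJmds}]\label{thm:known}
We have $1/C_M\ge\Delta_M$ and $1/C_M\ge\sum_{i=0}^{M-1}(T/N)^i$.
\end{thm}
\begin{IEEEproof}
The answers determine the desired file, so
\begin{equation}\label{eq:peel}
D_m=K+I_{m-1},\qquad I_0=0 .
\end{equation}
The answers of a coalition, together with the contents of the other $r$ servers, also determine the desired file. By privacy they determine every file, whichever one is desired:
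\begin{equation}\label{eq:all}
\mathsf H_m(W_{1:m}\mid A_{1:T},Y_{T+1:N})=0 .
\end{equation}
Since $r<K$, the contents of $r$ servers are independent under our conditioning, and hence so are their answers. Therefore
\begin{equation}\label{eq:int}
I_m\ \ge\ \mathsf H^{\mathrm u}_m(A_{T+1:N})+\mathsf H_m(A_{1:T}\mid Y_{T+1:N})\ =\ r\beta_m+m(K-r).
\end{equation}
It follows that
\begin{equation}\label{eq:rec}
D_{m+1}\ \ge\ K+\rho D_m+m(K-r).
\end{equation}
The constants in \eqref{eq:ab} satisfy $a(1-\rho)=(K-r)/K$ and $a+b(1-\rho)=1$. Hence both $K(am+b)$ and $K\Delta_m$ satisfy \eqref{eq:rec} with equality, and $\Delta_1=1$. This gives $D_M\ge K\Delta_M$.

For the second bound, Han's inequality \cite{CT} gives $I_m\ge\mathsf H_m(A_{1:T})\ge(T/N)D_m$. Now apply \eqref{eq:peel}.
\end{IEEEproof}

\section{Interference Alignment in Private Retrieval}\label{sec:ia}

\subsection{Cancelling Aligned Interference}
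Suppose each server computes one symbol from its share of an undesired file. Fix an $[N,\kappa]$ MDS code, which we call the \emph{alignment code}. It need not be the storage code. We say that the $N$ symbols are \emph{aligned} if they form a word in a coset of the alignment code, and the user knows the coset. A sum of aligned words is aligned. Once $\kappa$ servers have sent their entries of such a sum, the user knows all of it. The other $N-\kappa$ servers can then add a desired symbol to their entries, and the user can subtract the interference.

The pattern of \cite{SJ,SJcollude,BU} arranges these cancellations so that all files are treated alike. Let $1\le\kappa<N$, and let $\lambda$ be a positive integer. Each server has $e=\lambda N^{M-1}$ \emph{slots} for each file, and each slot holds one symbol. Put
\[
x_j=\lambda\,\kappa^{M-j}(N-\kappa)^{j-1},\qquad 1\le j\le M .
\]
For every nonempty set $\cS$ of files, the server returns $x_{|\cS|}$ sums \emph{of type $\cS$}. Such a sum adds one previously unused slot of each file in $\cS$. Since $\sum_j\binom{M-1}{j-1}x_j=e$, every slot is used once. The pattern is public and does not depend on $\theta$. The number of sums per server is
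\begin{equation}\label{eq:sums}
\sum_{j=1}^M\binom Mj x_j=e\sum_{i=0}^{M-1}\Big(\frac\kappa N\Big)^i .
\end{equation}

Given $\theta$, the user sorts the sums into groups. Let $\cS$ be a set of $j\ge1$ undesired files. Then $x_j+x_{j+1}$ is a multiple of $N$, and $x_j=(\kappa/N)(x_j+x_{j+1})$. By rotating a window of $\kappa$ consecutive servers, we can therefore partition the sums of types $\cS$ and $\cS\cup\{\theta\}$ into $x_j+x_{j+1}$ \emph{groups of type $\cS$}. Each group has one sum from every server, of type $\cS$ at $\kappa$ servers and of type $\cS\cup\{\theta\}$ at the others. Each undesired file takes part in $e$ groups, with one slot per server in each. The cancellation described above now gives the following.

\begin{lem}\label{lem:pattern}
Suppose that, in every group, the $N$ symbols of each participating undesired file are aligned. Then the sums determine all $Ne$ symbols in the slots of the desired file.
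\end{lem}
\begin{IEEEproof}
A desired slot is either returned alone or belongs to a group. In a group, the total interference is aligned and is observed at $\kappa$ servers. It is thus known at all servers and can be subtracted.
\end{IEEEproof}

\subsection{Hiding the Alignment}
To obtain aligned symbols, the user will draw a secret matrix $\Lambda$ and then draw queries that satisfy linear equations involving $\Lambda$. The queries for the desired file will be uniform. A coalition cannot distinguish the two if almost every set of $T$ queries is consistent with the same number of secrets. The next lemma is the usual double count behind planted distributions.

Let $\Lambda$ and $Z$ range over $\F$-vector spaces. Consider $\nu$ scalar equations that are affine in $Z$ for fixed $\Lambda$, and affine in $\Lambda$ for fixed $Z$. Call $\Lambda$ \emph{regular} if the resulting system in $Z$ has coefficient matrix of rank $\nu$, and define regular $Z$ in the same way. The \emph{forward experiment} draws $\Lambda$ uniformly and, if it is regular, draws $Z$ uniformly among the solutions. The \emph{reverse experiment} exchanges the two roles. If the first draw is not regular, the second is arbitrary.

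\begin{lem}\label{lem:plant}
Suppose that $\Lambda$ and $Z$ are w.h.p.\ both regular in the reverse experiment. Then the same is true in the forward experiment, and there $Z$ is nearly uniform.
\end{lem}
\begin{IEEEproof}
Let $n_1,n_2$ be the dimensions of the two spaces. Each solution $(\Lambda,Z)$ with both members regular has probability $q^{\nu-n_1-n_2}$ in both experiments. These pairs have total probability $1-o(1)$, so the two laws are within $o(1)$ of each other. In the reverse experiment, $Z$ is uniform.
\end{IEEEproof}

Regularity will be checked by means of a rank computation.

\begin{lem}\label{lem:rank}
Let $\ul f_1,\ldots,\ul f_t\in\F^k$ be such that any $\min(t,k)$ of them are linearly independent. Let $Z_1,\ldots,Z_t$ be independent uniform $(\alpha\times x)$ matrices, where $x\le\alpha$. Then w.h.p.
\[
\operatorname{rank}\,[\,\ul f_1\otimes Z_1\ \cdots\ \ul f_t\otimes Z_t\,]=\min(tx,\,k\alpha).
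\]
\end{lem}
\begin{IEEEproof}
It suffices to exhibit one choice of the $Z_j$ with this rank. Fill their $tx$ columns with the unit vectors of $\F^\alpha$ in cyclic order. The $i$th unit vector occurs $\mu_i\in\{\lfloor tx/\alpha\rfloor,\lceil tx/\alpha\rceil\}$ times, and at most once in each $Z_j$. The rank is then $\sum_i\min(\mu_i,k)=\min(tx,k\alpha)$.
\end{IEEEproof}

These lemmas lead to schemes that are almost private and almost always correct. Both defects can be removed at negligible cost.

\begin{lem}\label{lem:exact}
Fix $\alpha$ and $\beta$. Suppose that for arbitrarily large $q$ there is a scheme, with finitely many queries and rational probabilities, in which every answer has $\beta$ symbols and
\begin{enumerate}
\item w.h.p.\ the queries are such that $W_\theta$ is a function of the answers;
\item for every coalition, the laws of $Q_\cT$ for different $\theta$ are within $o(1)$ in total variation.
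\end{enumerate}
Then there are private schemes for the same storage code, with zero error and answers of fixed length, for which $D/L\le N\beta/(K\alpha)+o(1)$.
\end{lem}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

\section{Construction of the MASK Scheme for $(N-K)(N-T)\le K$}\label{sec:mask}

We now construct a scheme that meets the Sun--Jafar bound, which we call the MASK scheme.\footnote{For MDS storage, Aligned through a Secret Kernel.} Each server sends part of every share outright. The user chooses these parts so that what remains of an undesired file contains words of an $[N,r]$ alignment code. We describe a small case first.

\subsection{An Example}
Let $N=3$, $K=T=2$ and $M=3$. The shares of a file satisfy $\ul y_1+\ul y_2+\ul y_3=\ul0$. Take $\alpha=54$, so that $L=108$. For each file, server $n$ receives a $(54\times27)$ matrix $Z_n=[Z_n'\ Z_n'']$, whose two parts have $18$ and $9$ columns. It completes these columns to a basis by a matrix $\bar Z_n$ and writes
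\[
\ul y_n=Z_n'\,\ul s_n+Z_n''\,\ul u_n+\bar Z_n\,\ul c_n .
\]
It sends the $27$ symbols of $\ul c_n$, places the $9$ symbols of $\ul u_n$ in its slots, and ignores $\ul s_n$.

For an undesired file, the user draws a secret $(18\times54)$ matrix $\Lambda$ and chooses the $Z_n$ at random subject to
\[
\Lambda Z_n'=0,\qquad
\Lambda Z_1''=\begin{bmatrix}I_9\\0\end{bmatrix},\qquad
\Lambda Z_2''=\begin{bmatrix}0\\I_9\end{bmatrix},\qquad
\Lambda Z_3''=\begin{bmatrix}-I_9\\-I_9\end{bmatrix}.
\]
Applying $\Lambda$ to the parity equation shows that the $\ul c_n$ determine $\ul u_1-\ul u_3$ and $\ul u_2-\ul u_3$. The slots are thus aligned with respect to the repetition code. Two servers notice nothing, because every invertible matrix $[Z_1\ Z_2]$ is consistent with exactly one $\Lambda$, and likewise for the other pairs.

For the desired file, the $Z_n$ are uniform. Lemma~\ref{lem:pattern} with $\kappa=1$ delivers the $\ul u_n$ from $13$ sums per server. The parity equation then yields the $\ul s_n$, as $[Z_1'\ Z_2'\ Z_3']$ is invertible w.h.p. The download is $3(3\cdot27+13)=282$ symbols, and the rate is $108/282=18/47=1/\Delta_3$.

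\subsection{The General Scheme}
Assume that $rp\le K$. Take $\alpha=TN^M$ and put
\[
d=\frac{p\alpha}T,\qquad z=\frac{p\alpha}N,\qquad e=d-z=rp\,N^{M-1}.
\]
Note that $d<\alpha$. Fix $\ul\psi_1,\ldots,\ul\psi_N\in\F^T$, any $T$ of which are linearly independent. The alignment code is the $[N,r]$ MDS code with these parity-check columns. We use the pattern of Section~\ref{sec:ia} with $\kappa=r$ and $\lambda=rp$.

\subsubsection{Design of the Queries}
For each file, the query to server $n$ contains an $(\alpha\times d)$ matrix $Z_n=[Z_n'\ Z_n'']$, whose parts have $z$ and $e$ columns. Using a fixed public rule, the server completes $Z_n$ to an invertible matrix $[Z_n\ \bar Z_n]$ and writes
\begin{equation}\label{eq:split}
\ul y_n=Z_n'\,\ul s_n+Z_n''\,\ul u_n+\bar Z_n\,\ul c_n .
\end{equation}
It sends $\ul c_n$ and places the entries of $\ul u_n$ in its $e$ slots. If $Z_n$ has dependent columns, it takes $\ul c_n$ and $\ul u_n$ to be zero. Finally, it sends the sums prescribed by the pattern.

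The matrices for different files are drawn independently. For the desired file, the $Z_n$ are independent and uniform. For an undesired file, the user draws a uniform $(Te\times p\alpha)$ matrix $\Lambda$, and then draws each $Z_n$ independently and uniformly subject to
\begin{equation}\label{eq:plant}
\Lambda H_n\,[\,Z_n'\ \ Z_n''\,]=[\,0\ \ \ \ul\psi_n\otimes I_e\,].
\end{equation}
If $\Lambda H_n$ does not have full row rank, the user takes $Z_n=0$. Before sending $Z_n$, the user permutes the columns of $Z''_n$ so that the $i$th column is assigned to the slot belonging to the $i$th group of this file. We index the entries of $\ul u_n$ by the order before this permutation.

\subsubsection{Privacy}
The hypothesis $rp\le K$ enters only through the following lemma.

\begin{lem}\label{lem:priv}
For an undesired file and any coalition $\cT$, the tuple $(Z_n)_{n\in\cT}$ is nearly uniform, and \eqref{eq:plant} holds w.h.p.\ for all $n\in\cT$.
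\end{lem}
\begin{IEEEproof}
We apply Lemma~\ref{lem:plant} to the equations \eqref{eq:plant} with $n\in\cT$. They read $\Lambda\Gamma=\Psi$, where
\[
\Gamma=[\,H_nZ_n\,]_{n\in\cT}
\]
is a square matrix of order $Td=p\alpha$, and $\Psi$ collects the right-hand sides. The tuple $(Z_n)_{n\in\cT}$ is regular when $\Gamma$ is invertible. The matrix $\Lambda$ is regular when $\Lambda H_n$ has full row rank for each $n\in\cT$.

Consider the reverse experiment. By Lemma~\ref{lem:rank}, $\Gamma$ is invertible w.h.p., and then $\Lambda=\Psi\Gamma^{-1}$. The nonzero columns of $\Psi$ form an invertible matrix of order $Te$. Hence $\Lambda$ is onto, with kernel
\[
\Pi=\sum_{j\in\cT}\col[H_jZ_j'] .
\]
So $\Lambda H_n$ is onto if and only if $\Pi+\col[H_n]=\F^{p\alpha}$.

The quotient of $\F^{p\alpha}$ by $\col[H_n]$ is $(\F^p/\langle\ul h_n\rangle)\otimes\F^\alpha$. In $\F^p/\langle\ul h_n\rangle$, any $p-1$ of the vectors $\ul h_j$ with $j\ne n$ are independent. By Lemma~\ref{lem:rank}, the $T-1$ blocks $H_jZ_j'$ with $j\in\cT\setminus\{n\}$ span the quotient w.h.p., provided that
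\[
(T-1)z\ge(p-1)\alpha .
\]
This inequality is $(T-1)p\ge(p-1)N$, which rearranges to $rp\le K$. Thus $\Lambda$ is regular w.h.p., and Lemma~\ref{lem:plant} applies.
\end{IEEEproof}

The column permutations depend on $\theta$, but they preserve the uniform law. The entire view of a coalition is therefore nearly uniform for every $\theta$.

\subsubsection{Retrieval of the Desired File}
\begin{thm}\label{thm:main}
If \eqref{eq:range} holds and $(N-K)(N-T)\le K$, then
\[
\frac1{C_M}=\frac{N(K+T-N)}{KT}\,M+\frac{N(N-K)(N-T)}{KT^2}\left(1-\Big(\frac{N-T}N\Big)^{M}\right).
\]
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{lem:priv}, w.h.p.\ all the matrices $Z_n$ have independent columns, and \eqref{eq:plant} holds for all servers and all undesired files. For such a file, substitute \eqref{eq:split} in \eqref{eq:parity} and multiply by $\Lambda$:
\[
\sum_{n=1}^N\ul\psi_n\otimes\ul u_n=-\sum_{n=1}^N\Lambda H_n\bar Z_n\,\ul c_n .
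\]
The user knows the right-hand side. Hence, for each $i$, the $i$th entries of $\ul u_1,\ldots,\ul u_N$ are aligned.

By Lemma~\ref{lem:pattern}, the user obtains the vectors $\ul u_n$ of the desired file, and it already has the $\ul c_n$. Equation \eqref{eq:parity} now gives $\sum_nH_nZ_n'\ul s_n$. The matrix $[H_nZ_n']_{n=1}^N$ is square of order $Nz=p\alpha$, and is invertible w.h.p.\ by Lemma~\ref{lem:rank}. So the user obtains the $\ul s_n$, and with them the file.

By \eqref{eq:sums}, each answer has
\[
\beta=M(\alpha-d)+e\,\frac{1-\rho^M}{1-\rho}
\]
symbols. Since $N(\alpha-d)/(K\alpha)=a$ and $Ne/(K\alpha(1-\rho))=b$, we have $N\beta/(K\alpha)=\Delta_M$. Lemma~\ref{lem:exact} gives $1/C_M\le\Delta_M$, and Theorem~\ref{thm:known} gives the reverse inequality.
\end{IEEEproof}

\subsection{Analysis of the MASK Scheme}
\paragraph{Storage Code} Only the MDS property is used. The code need not be a Reed--Solomon code, and may for example be the binary single-parity-check code.

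\paragraph{File Size and Upload} The share length $\alpha$ is exponential in $M$, and Lemma~\ref{lem:exact} lengthens the files further. As is usual for PIR capacity, the file size is unbounded and the upload is not charged. We have not tried to make either one small.

\section{Necessity of Interference Alignment and Non-Achievability for $(N-K)(N-T)>K$}\label{sec:nec}

The condition $rp\le K$ arose from a rank count for one particular construction. We now show that it is required of every scheme.

\subsection{Approach}
We reveal all files but one, and study the quantity
\[
\sigma=\mathsf H_1(Y_T\mid A_{1:T},Y_{T+1:N-1}).
\]
It measures how much of one colluder's share stays unknown, given the answers of the coalition and the shares of all but one of the other servers. If the answers are aligned they overlap, and $\sigma$ is large. If they are independent enough to yield the file, $\sigma$ is small. Since $\sigma$ involves only $T$ answers, it takes the same value for a desired and an undesired file. As in \cite{SRKR}, the alignment demanded of the interference is thus inherited by the desired component.

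\subsection{Deduced Properties}
\begin{pty}[Necessity of Interference Alignment]\label{pty:align}
Every private scheme satisfies
\[
\sigma\ \ge\ K-I_1-(r-1)\frac pN .
\]
\end{pty}
\begin{IEEEproof}
By \eqref{eq:all} and the chain rule,
\[
K-I_1=\mathsf H_1^{\mathrm u}(W_1\mid A_{1:N})=\sum_{j=T+1}^N\mathsf H_1^{\mathrm u}(Y_j\mid A_{1:N},Y_{T+1:j-1}).
\]
Each of the first $r-1$ terms is at most $\mathsf H_1(Y_j\mid A_j)=1-\beta_1$. This is at most $p/N$, because $N\beta_1\ge D_1=K$. The last term is at most $\mathsf H_1(Y_N\mid A_{1:T-1},A_N,Y_{T+1:N-1})$, which becomes $\sigma$ on exchanging the labels $T$ and $N$.
\end{IEEEproof}

\begin{pty}[Independence in the Desired File]\label{pty:ind}
Every private scheme satisfies $r\sigma\le K/N$.
\end{pty}
\begin{IEEEproof}
Han's inequality and $D_1=K$ give $\mathsf H^{\mathrm d}_1(A_{1:N-1})\ge(N-1)K/N$. Hence $\mathsf H^{\mathrm d}_1(W_1\mid A_{1:N-1})\le K/N$. Let $\cJ=\{T,\ldots,N-1\}$, a set of $r$ servers. Given the queries, each answer is a function of the server's content, so
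\begin{align*}
\mathsf H^{\mathrm d}_1(W_1\mid A_{1:N-1})
&\ge\sum_{j\in\cJ}\mathsf H^{\mathrm d}_1(Y_j\mid A_{1:N-1},Y_{T:j-1})\\
&\ge\sum_{j\in\cJ}\mathsf H_1(Y_j\mid A_{1:T-1},A_j,Y_{\cJ\setminus\{j\}})\ =\ r\sigma .
\end{align*}
\end{IEEEproof}

One further property is needed for large $M$.

\begin{pty}[Concavity]\label{pty:concave}
The sequence $\beta_0,\beta_1,\ldots,\beta_M$ is concave.
\end{pty}
\begin{IEEEproof}
The difference $\beta_m-\beta_{m-1}$ is the average of $I(A_1;W_m\mid W_{m+1:M},Q)/\alpha$. As the files are independent, conditioning on one more file cannot decrease this information. The differences are therefore non-increasing in $m$.
\end{IEEEproof}

\subsection{Proof of Non-Achievability}
\begin{thm}\label{thm:strict}
If \eqref{eq:range} holds, then
\[
\frac1{C_M}\ \ge\ \Delta_M+\rho^{M-2}\,\frac{rp-K}{rNK}.
\]
Consequently, $1/C_M=\Delta_M$ if and only if $(N-K)(N-T)\le K$.
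\end{thm}
\begin{IEEEproof}
Properties~\ref{pty:align} and~\ref{pty:ind} give
\[
I_1\ \ge\ K-\frac{(r-1)p}N-\frac K{rN}\ =\ K-\frac{rp}N+\frac{rp-K}{rN}.
\]
Since $K\Delta_2=2K-rp/N$, equation \eqref{eq:peel} yields
\begin{equation}\label{eq:D2}
D_2\ \ge\ K\Delta_2+\frac{rp-K}{rN}.
\end{equation}
By \eqref{eq:rec}, $D_{m+1}-K\Delta_{m+1}\ge\rho(D_m-K\Delta_m)$, and the bound follows. The last assertion follows from this bound and Theorem~\ref{thm:main}.
\end{IEEEproof}

The gap in Theorem~\ref{thm:strict} decays exponentially in $M$. For some parameters, concavity forces a much larger one.

\begin{thm}\label{thm:second}
If \eqref{eq:range} holds and $M\ge3$, then
\[
\frac1{C_M}\ \ge\ aM+b+\frac{(rp-K)T^2-r^4p}{NKT^2\,\big(T(M-2)+r\big)} .
\]
The last term is positive when, for instance, $T=N-1$ and $K<N/2$.
\end{thm}
\begin{IEEEproof}
Put $\epsilon_m=N\beta_m/K-am-b$. Equations \eqref{eq:peel} and \eqref{eq:int} give $N\beta_M\ge K+r\beta_{M-1}+(M-1)(K-r)$, that is, $N\epsilon_M\ge r\epsilon_{M-1}$. Property~\ref{pty:concave} gives
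\[
\epsilon_{M-1}\ \ge\ \epsilon_M+\frac{\epsilon_2-\epsilon_M}{M-2}.
\]
Together these imply $\epsilon_M\ge r\epsilon_2/(T(M-2)+r)$. By \eqref{eq:D2},
\[
\epsilon_2\ \ge\ \frac{rp-K}{rNK}-b\rho^2\ =\ \frac{(rp-K)T^2-r^4p}{rNKT^2}.
\]
The bound follows, since $D/L\ge aM+b+\epsilon_M$. If $r=1$ and $K<p$, the numerator is at least $T^2-p>0$.
\end{IEEEproof}

\section{Schemes for the Remaining Parameters}\label{sec:other}

When $rp>K$, alignment can still be hidden in other ways. We give one scheme that is optimal for few files, and one that is nearly optimal for many.

\subsection{Few Files: Matching Replicated Storage}
In this scheme, the symbols that are downloaded alone reveal enough of each undesired file for every server to hold all of the remainder. The remainder can then be treated as if it were replicated.

\begin{thm}\label{thm:free}
If \eqref{eq:range} holds and $K(T-1)T^{M-2}\ge(K-1)N^{M-1}$, then $1/C_M=\sum_{i=0}^{M-1}(T/N)^i$.
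\end{thm}
\begin{IEEEproof}
Take $\alpha=N^M$, and use the pattern with $\kappa=T$ and $\lambda=K$. Then $e=L/N\le\alpha$. The alignment code is the $[N,T]$ Reed--Solomon code on distinct points $\xi_1,\ldots,\xi_N$. Put
\[
t=x_1+x_2=KNT^{M-2},\qquad \ell=L-Tt>0 .
\]
We have $Nx_1=Tt$, and the hypothesis says that $(T-1)t\ge(K-1)\alpha$.

\emph{Queries.} For each file, server $n$ receives an $(e\times\alpha)$ matrix $\Phi_n$, places $\Phi_n\ul y_n$ in its slots, and sends only the sums of the pattern. The files are treated independently. For the desired file, the $\Phi_n$ are independent and uniform.

For an undesired file $m$, let $\Phi_n'$ consist of the $t$ rows belonging to groups of type $\{m\}$. Let $\Phi_n''$ consist of the other $e-t$ rows, listed by group in the same order at all servers. The user draws a uniform $(L\times\ell)$ matrix $\Lambda$, and a uniform polynomial $P$ of degree less than $T$ whose coefficients are $((e-t)\times\ell)$ matrices. It then draws the $\Phi_n'$ and $\Phi_n''$ independently and uniformly subject to
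\begin{equation}\label{eq:plant2}
\Phi_n'G_n\Lambda=0,\qquad \Phi_n''G_n\Lambda=P(\xi_n).
\end{equation}
If $G_n\Lambda$ has dependent columns, it takes $\Phi_n=0$.

\emph{Privacy.} Apply Lemma~\ref{lem:plant} to the first equations in \eqref{eq:plant2} for $n\in\cT$. Regularity of $(\Phi'_n)_{n\in\cT}$ means that the $Tt$ rows of the $\Phi_n'G_n$ are independent. Regularity of $\Lambda$ means that each $G_n\Lambda$, $n\in\cT$, has independent columns.

In the reverse experiment, the rows are independent w.h.p.\ by Lemma~\ref{lem:rank}. The columns of $\Lambda$ are then w.h.p.\ a basis of their common kernel. Fix $n\in\cT$, and apply Lemma~\ref{lem:rank} in $\F^K/\langle\ul g_n\rangle$. Since $(T-1)t\ge(K-1)\alpha$, the rows of $G_n$ and of the $\Phi_j'G_j$, $j\in\cT\setminus\{n\}$, w.h.p.\ have rank $L$. So $G_n$ is injective on the common kernel, and $\Lambda$ is regular w.h.p. Hence $(\Phi_n')_{n\in\cT}$ is nearly uniform.

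The values $P(\xi_n)$, $n\in\cT$, are independent and uniform. Given a regular $\Lambda$ and the $\Phi'_n$, the tuple $(\Phi_n'')_{n\in\cT}$ is therefore exactly uniform. So the view of the coalition is nearly uniform.

\emph{Retrieval.} Consider an undesired file $m$ with content $\ul w$. Let $\mathcal I$ be the left kernel of $\Lambda$, which w.h.p.\ has dimension $Tt$. Let $\mathcal U_n$ be the intersection of $\mathcal I$ with the row space of $G_n$. Given a $\Lambda$ that is regular for every coalition, the rows of $\Phi_n'G_n$ are independent uniform elements of $\mathcal U_n$. We have just seen that w.h.p.\ the rows of any coalition are linearly independent. So w.h.p.\ $\Lambda$ is such that, for every set $\cJ$ of servers,
\[
\dim\sum_{n\in\cJ}\mathcal U_n\ \ge\ t\min(|\cJ|,T)\ \ge\ x_1|\cJ| .
\]
Rado's theorem \cite{Rado} states that finitely many subspaces have linearly independent representatives if every $j$ of them span at least $j$ dimensions, for all $j$. Apply it to $x_1$ copies of each $\mathcal U_n$. It shows that some choice of $x_1$ vectors from each $\mathcal U_n$ is a basis of $\mathcal I$, and hence that a uniform choice is a basis w.h.p.

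The $Nx_1$ sums of type $\{m\}$ evaluate such a choice at $\ul w$. The user can thus write $\ul w=\ul w_0+\Lambda\ul v$, with $\ul w_0$ known. By \eqref{eq:plant2}, $\Phi_n'\ul y_n$ is known, and $\Phi_n''\ul y_n$ is a known vector plus $P(\xi_n)\ul v$. All groups are therefore aligned. Lemma~\ref{lem:pattern} delivers $Ne=L$ linear functions of the desired file, which are independent w.h.p.\ by Lemma~\ref{lem:rank}.

By \eqref{eq:sums}, the download is $L\sum_{i<M}(T/N)^i$. Lemma~\ref{lem:exact} and Theorem~\ref{thm:known} complete the proof.
\end{IEEEproof}

For $M=2$, the hypothesis of Theorem~\ref{thm:free} is $rK\le p$. When $r=1$, either this or $rp\le K$ holds, which gives the following.

\begin{cor}
For $M=2$, $T=N-1$ and $2\le K\le N-1$, we have $\displaystyle\frac1{C_2}=2-\frac{\min(K,N-K)}{NK}$.
\end{cor}

\subsection{Many Files: All Parameters}
The MASK scheme hides a separate secret in each undesired file, and a single file offers too little room for this when $rp>K$. Our last scheme spreads one secret over all the files.

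\begin{thm}\label{thm:large}
Assume \eqref{eq:range}, and put
\[
\eta=\frac{(T-1)r}{(M-1)T-(T-1)N}.
\]
If $M$ is large enough that $0<\eta\le\min\{1/(T-1),\,(T-p)/p\}$, then
\[
aM+b-b\rho^M\ \le\ \frac1{C_M}\ \le\ aM+b+b\eta .
\]
In particular, $1/C_M=aM+b+O(1/M)$ for fixed $N,K,T$.
\end{thm}
\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:known}. For the upper bound, choose $\alpha$ so that $d=p\alpha/T$ and $\delta=\eta d$ are integers. Put $d'=d+\delta$ and
\[
\ell=Nd'-p\alpha=rd+N\delta=rd'+T\delta .
\]
The bounds on $\eta$ give $d'\le\alpha$ and $(T-1)d'\le p\alpha\le Td'$. Its definition gives
\begin{equation}\label{eq:balance}
(T-1)\ell=(M-1)T\delta .
\end{equation}

\emph{Public part.} By Lemma~\ref{lem:rank}, we can fix public $(\alpha\times d')$ matrices $Z_n$ such that any $T-1$ of the blocks $H_nZ_n$ have jointly independent columns, and any $T$ of them span $\F^{p\alpha}$. Complete each $Z_n$ to an invertible matrix $[Z_n\ \bar Z_n]$. For each file, server $n$ writes $\ul y_n=Z_n\ul u_n+\bar Z_n\ul c_n$ and sends $\ul c_n$.

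By \eqref{eq:parity}, the user then knows $(\ul u_1,\ldots,\ul u_N)$ up to a solution of $\sum_nH_nZ_n\ul u_n=\ul0$. These solutions form a space of dimension $\ell$, which we parametrize as $(R_1\ul v,\ldots,R_N\ul v)$ with $\ul v\in\F^\ell$. Thus for file $m$, the vector $\ul u_n$ is a known vector plus $R_n\ul v_m$, and it remains to learn $\ul v_\theta$.

\emph{Queries and retrieval.} Let $\mathbf R_n=I_M\otimes R_n$. Let $E_\theta$ be the $(\ell\times M\ell)$ matrix that selects $\ul v_\theta$ from $(\ul v_1,\ldots,\ul v_M)$. The user draws secret, independent, uniform invertible $(\ell\times\ell)$ matrices $\Omega_n$. It then draws $(\ell\times Md')$ matrices $\Phi_1,\ldots,\Phi_N$ uniformly subject to
\begin{equation}\label{eq:plant3}
\sum_{n=1}^N\Omega_n\Phi_n\mathbf R_n=E_\theta .
\end{equation}
Solutions exist because the $\mathbf R_n$ have no common kernel. Server $n$ receives $\Phi_n$ and applies it to the concatenation of its $M$ vectors $\ul u_n$. The user removes the known parts, multiplies by $\Omega_n$ and sums over $n$. The result is $\ul v_\theta$.

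\emph{Privacy.} Fix a coalition $\cT$, and let
\[
\mathcal V=\{\ul v\in\F^\ell: R_j\ul v=\ul0\text{ for all }j\notin\cT\}.
\]
This space parametrizes the linear relations among the columns of the $T$ blocks $H_nZ_n$, $n\in\cT$. Hence $\dim\mathcal V=Td'-p\alpha=T\delta$. Any $T-1$ blocks are independent, so each $R_n$ with $n\in\cT$ is injective on $\mathcal V$. Let the columns of $V$ be a basis of $\mathcal V^M$.

The terms of \eqref{eq:plant3} outside $\cT$ can sum to any matrix that vanishes on $\mathcal V^M$, and to no other. Given the $\Omega_n$, the tuple $(\Phi_n)_{n\in\cT}$ is therefore uniform subject to
\[
\Omega X=E_\theta V .
\]
Here $\Omega=[\Omega_n]_{n\in\cT}$, and $X$ is the $(T\ell\times MT\delta)$ matrix obtained by stacking the $\Phi_n\mathbf R_nV$, $n\in\cT$. The map $(\Phi_n)_{n\in\cT}\mapsto X$ is linear and onto, and depends on neither $\theta$ nor $\Omega$. Given $X$, the tuple is uniform on the preimage of $X$. It thus suffices to show that $X$ is nearly uniform.

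At a cost of $o(1)$, we may take $\Omega$ uniform among all $(\ell\times T\ell)$ matrices of full row rank. The law of $X$ is then invariant under left multiplication by invertible matrices, and these act transitively on the matrices with independent columns. So it is enough to show that $X$ has independent columns w.h.p. The kernel of $X$ lies in the kernel of $E_\theta V$, which has dimension $(M-1)T\delta$. On that space, $X$ is a uniform linear map into the kernel of $\Omega$, which has dimension $(T-1)\ell$. By \eqref{eq:balance} the two dimensions agree, and the map is injective w.h.p.

\emph{Download.} From \eqref{eq:balance} and $\ell=rd'+T\delta$, we get $\ell=M\delta+rd'/T$. Each answer therefore has
\[
\beta=M(\alpha-d')+\ell=M(\alpha-d)+\frac{rd}T(1+\eta)
\]
symbols, so that $N\beta/(K\alpha)=aM+b(1+\eta)$. Lemma~\ref{lem:exact} completes the proof.
\end{IEEEproof}

\begin{note}
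By Theorems~\ref{thm:second} and~\ref{thm:large}, $1/C_M-aM-b=\Theta(1/M)$ whenever $(rp-K)T^2>r^4p$. By Theorem~\ref{thm:main}, the same difference is negative and exponentially small when $rp\le K$.
\end{note}

\section{Conclusions}\label{sec:conc}
We have studied PIR from MDS-coded storage when the colluding servers outnumber the parities. By aligning interference along a secret relation, we obtained the capacity for every number of files when $(N-K)(N-T)\le K$. By showing that alignment is necessary and is inherited by the desired file, we proved that these are exactly the parameters at which the Sun--Jafar bound is tight. We also found a range in which coded storage has the capacity of replicated storage. For all parameters with $K+T>N$, we determined the capacity up to a factor $1+O(M^{-2})$. Its exact value outside the two ranges, and the exact capacity for finitely many files when $K+T\le N$, are not settled here.

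\appendix[Proof of Lemma~\ref{lem:exact}: Perfect Privacy and Zero Error]
We correct the marginals one at a time, in the spirit of the passage from almost $k$-wise to exact $k$-wise independence in \cite{AGM}. An additional query $\star$, which asks a server for its whole content, keeps the cost independent of the number of possible queries. The original queries are called \emph{ordinary}.

\emph{Step 1: Discarding bad tuples.} Call a tuple of ordinary queries to a coalition \emph{complete} if the answers to it, together with the contents of the other $r$ servers, determine all the files. When file $m$ is desired, these data determine $W_m$ w.h.p., by hypothesis 1. By hypothesis 2, they determine $W_m$ w.h.p.\ whichever file is desired. So the tuple sent to each coalition is complete w.h.p.

From the law of the queries for $\theta$, delete every $N$-tuple that does not determine $W_\theta$, or whose restriction to some coalition is not complete. This leaves a measure $\mu_\theta$ of total mass $1-o(1)$.

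\emph{Step 2: Equalizing the marginals.} For a set $\cJ$ of at most $T$ servers and a tuple $\omega$ of ordinary queries indexed by $\cJ$, let $\mu_\theta^\cJ(\omega)$ be the mass of the $N$-tuples that agree with $\omega$ on $\cJ$. Initially,
\begin{equation}\label{eq:close}
\sum_\omega\big|\mu_\theta^\cJ(\omega)-\mu_{\theta'}^\cJ(\omega)\big|=o(1)\qquad\text{for all }\cJ,\theta,\theta' .
\end{equation}
Process the sets $\cJ$ in order of decreasing size, ending with the empty set. When processing $\cJ$, simultaneously for all $\theta$ and $\omega$, add to $\mu_\theta$ the mass
\[
\max_{\theta'}\mu_{\theta'}^\cJ(\omega)-\mu_\theta^\cJ(\omega)
\]
at the $N$-tuple that equals $\omega$ on $\cJ$ and $\star$ elsewhere. After this, $\mu_\theta^\cJ$ does not depend on $\theta$. The addition changes $\mu_\theta^{\cJ'}$ only for $\cJ'\subseteq\cJ$, so the sets processed earlier are undisturbed. By \eqref{eq:close} the added mass is $o(1)$, so \eqref{eq:close} continues to hold. There are at most $2^N$ sets, and hence the total added mass is $o(1)$.

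At every stage, an $\omega$ that has positive mass for some $\theta$ is the restriction of a complete tuple. A server that receives $\star$ supplies the answer to any query. So each added $N$-tuple determines all the files.

After the empty set is processed, the measures have equal total mass, and we normalize them. Consider the probability that a coalition $\cT$ receives $\omega$ on $\cJ\subseteq\cT$ and $\star$ on $\cT\setminus\cJ$. By inclusion and exclusion, it is determined by the $\mu_\theta^{\cJ'}$ with $\cJ\subseteq\cJ'\subseteq\cT$, and so does not depend on $\theta$. The scheme is now private and has zero error, and it uses $\star$ with probability $o(1)$.

\emph{Step 3: Fixing the lengths.} Let $B$ be a common denominator of all the probabilities. Take files consisting of $B$ blocks, each stored as before. For the desired index $\theta$, list $B$ query tuples, each repeated in proportion to its probability, and assign them to the blocks in uniformly random order. A coalition sees a uniformly random ordering of a multiset that does not depend on $\theta$, so privacy is preserved. Each server receives $\star$ for a fixed $o(1)$ fraction of the blocks. Its answer therefore has a fixed length of at most $B(\beta+o(1)M\alpha)$ symbols, while the file has $BK\alpha$ symbols. This proves the lemma.

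\begin{thebibliography}{99}
\bibitem{SJcollude} H.~Sun and S.~A. Jafar, ``The capacity of robust private information retrieval with colluding databases,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.
\bibitem{BU} K.~Banawan and S.~Ulukus, ``The capacity of private information retrieval from coded databases,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.
\bibitem{FGHK} R.~Freij-Hollanti, O.~W. Gnilke, C.~Hollanti, and D.~A. Karpuk, ``Private information retrieval from coded databases with colluding servers,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~1, 2017; arXiv:1611.02062.
\bibitem{SJmds} H.~Sun and S.~A. Jafar, ``Private information retrieval from MDS coded data with colluding servers: Settling a conjecture by Freij-Hollanti et al.,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018; arXiv:1701.07807.
\bibitem{SRKR} N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran, ``Interference alignment in regenerating codes for distributed storage: Necessity and code constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~4, 2012; arXiv:1005.1634.
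\bibitem{CGKS} B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' in \emph{Proc. IEEE FOCS}, 1995.
\bibitem{SRR} N.~B. Shah, K.~V. Rashmi, and K.~Ramchandran, ``One extra bit of download ensures perfectly private information retrieval,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{SJ} H.~Sun and S.~A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.
\bibitem{ZG} Y.~Zhang and G.~Ge, ``A general private information retrieval scheme for MDS coded databases with colluding servers,'' \emph{Des. Codes Cryptogr.}, vol.~87, 2019; arXiv:1704.06785.
\bibitem{HFLH} L.~Holzbaur, R.~Freij-Hollanti, J.~Li, and C.~Hollanti, ``Toward the capacity of private information retrieval from coded and colluding servers,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, 2022; arXiv:1903.12552.
\bibitem{SZ} R.~Sun and Y.~Zhang, ``The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers,'' arXiv:2610.37412, 2026.
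\bibitem{STXZ} R.~Sun, R.~Tao, J.~Xu, and Y.~Zhang, ``A disguise-and-squeeze PIR scheme for the MDS-TPIR setting and beyond,'' arXiv:2603.10769, 2026.
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.
\bibitem{WD} Y.~Wu and A.~G. Dimakis, ``Reducing repair traffic for erasure coding-based storage via interference alignment,'' in \emph{Proc. IEEE ISIT}, 2009.
\bibitem{Schwartz} J.~T. Schwartz, ``Fast probabilistic algorithms for verification of polynomial identities,'' \emph{J. ACM}, vol.~27, no.~4, 1980.
\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.
\bibitem{Rado} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.
\bibitem{AGM} N.~Alon, O.~Goldreich, and Y.~Mansour, ``Almost $k$-wise independence versus $k$-wise independence,'' \emph{Inf. Process. Lett.}, vol.~88, no.~3, 2003.
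\end{thebibliography}

\end{document}
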